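\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\mathbf e}
\newcommand{\dd}{\mathrm d}
\let\epsilon=\varepsilon
\let\le=\leqslant
\let\ge=\geqslant

\title[Minimal Martin boundary in an orthant]{The minimal Martin boundary of obliquely reflected Brownian motion in an orthant of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider obliquely reflected Brownian motion in the orthant $\R_+^d$, with any drift, any non-degenerate covariance and a reflection matrix of generalized Harrison--Reiman type. Our main result classifies its minimal positive harmonic functions in every dimension. They are in bijection with a subset of the ellipsoid on which the kernel vanishes, and each one is given by a probabilistic formula. A deterministic variational problem identifies this subset, except at its critical value. We also prove convergence of the Martin kernel, and exact asymptotics of Green's function, in subcritical directions. The proof replaces the complex analysis of the planar theory by a synchronous coupling.
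\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

\subsubsection*{Main goal}
Let $d\ge2$ and $E=\R_+^d$. Let $X$ be a Brownian motion started at $0$, with drift $\mu$ and positive definite covariance $\Sigma$. The \emph{semimartingale reflected Brownian motion} (SRBM) started at $x\in E$ is
\[
Z^x(t)=x+X(t)+RL^x(t),
\]
where $L_i^x$ is the local time on the face $F_i=\{z\in E:z_i=0\}$. The matrix $R$ has unit diagonal and columns $R_1,\dots,R_d$. Throughout the paper we assume that
\begin{equation}\label{H}
\text{the matrix }\big(|R_{ij}|\mathbf 1_{i\ne j}\big)_{i,j}\text{ has spectral radius less than }1.\tag{H}
\end{equation}
This class contains the Harrison--Reiman matrices \cite{HR}, hence the heavy traffic limits of open single-class queueing networks. For $d=2$ the condition is $|R_{12}R_{21}|<1$.

The \emph{harmonic functions} of $Z$ are the solutions, in the probabilistic sense of Definition~\ref{def:harm}, of the oblique Neumann problem
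\[
\mathcal Lh:=\tfrac12\nabla\cdot\Sigma\nabla h+\mu\cdot\nabla h=0\ \text{ in }E,\qquad R_i\cdot\nabla h=0\ \text{ on }F_i .
\]
A positive harmonic function is \emph{minimal} if all non-negative harmonic functions below it are multiples of it. For a transient process, the minimal functions with $h(0)=1$ form the \emph{minimal Martin boundary}. Our goal is to find all of them.

\subsubsection*{Context}
Franceschi \cite{F} computed the Laplace transforms of Green's functions in the quadrant by solving a kernel functional equation. He proposed the Martin boundary as a further problem, and pointed out that higher dimensions were open. Planar models have since been treated by Ernst and Franceschi \cite{EF} in a half-plane, by Franceschi, Kourkova and Petit \cite{FKP} in a wedge containing the drift, and by Petit \cite{P} for a degenerate covariance. For reflected walks in the quadrant, see \cite{KM,IKR}. The analytic approach, surveyed in \cite{Fs}, uses the fact that the zero set of the kernel is a Riemann surface, which is special to two dimensions.

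In any dimension, homogeneous walks are covered by the theorems of Choquet--Deny \cite{CD} and Ney--Spitzer \cite{NS}. Ignatiouk-Robert \cite{I1} treated reflected walks in a half-space, which are still invariant under translations in $d-1$ directions. There are also results for walks \emph{killed} at the boundary of an orthant or a cone \cite{I2,I3,DRTW}. We know of no earlier classification for obliquely reflected processes in an orthant of dimension $d\ge3$. Such a process has no translation invariance, and once conditioned it may escape along a face of any dimension.

\subsection{Main results and strategy}

\subsubsection*{Parameters}
As in \cite{F}, introduce the \emph{kernel} $\gamma$ and the linear forms $\gamma_i$:
\[
\gamma(\theta)=\tfrac12\theta\cdot\Sigma\theta+\mu\cdot\theta,\qquad\gamma_i(\theta)=R_i\cdot\theta .
\]
For $\theta\in\R^d$ with $\gamma(\theta)=0$, put $\beta=(\gamma_i(\theta))_{i\le d}$ and $m=\mu+\Sigma\theta$. Let $\PP^\theta$ be the law under which $X$ has drift $m$. The long-run velocities $v$ of $Z$ and $\ell$ of $L$ under $\PP^\theta$ form the unique solution of
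\begin{equation}\label{lcp}
v=m+R\ell,\qquad v,\ell\in\R_+^d,\qquad v\cdot\ell=0 .
\end{equation}
We write $v(\theta)$ when the dependence on $\theta$ matters. We shall use the semialgebraic sets
\[
\cE_0=\{\theta:\gamma(\theta)=0,\ \beta_i\ell_i=0\text{ for all }i\},\qquad
\cE=\{\theta\in\cE_0:\beta_i\le0\text{ whenever }v_i=0\}.
\]

\subsubsection*{Classification}
For $\theta\in\cE_0$, kill the SRBM of drift $m$ on the faces $F_i$ such that $v_i>0$ or $\beta_i\ne0$. Up to a factor, the killed process has exactly one non-zero non-negative invariant function of polynomial growth, $U_\theta$ (Proposition~\ref{prop:U}). Set
\begin{equation}\label{htheta}
h_\theta(x)=\lim_{t\to\infty}\uparrow\EE\big[e^{\theta\cdot Z^x(t)}U_\theta(Z^x(t))\big],\qquad
\cE^*=\{\theta\in\cE_0:h_\theta(0)<\infty\}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that
\begin{center}
\emph{$\theta\mapsto h_\theta/h_\theta(0)$ is a bijection from $\cE^*$ onto the set\\ of minimal harmonic functions equal to $1$ at the origin.}
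\end{center}
No assumption is made on $\mu$, and no parameter is excluded. Call $\theta\in\cE_0$ \emph{regular} if $v_i>0$ whenever $\beta_i\ne0$. In that case \eqref{htheta} becomes, with $0\cdot\infty=0$,
\begin{equation}\label{regular}
h_\theta(x)=e^{\theta\cdot x}\,\EE^\theta\Big[\exp\sum_{i}\gamma_i(\theta)L_i^x(\infty)\Big].
\end{equation}
The theorem implies that bounded harmonic functions are constant. Some restriction on $R$ is therefore needed: in the quadrant with $R_{12}R_{21}>1$, the probability of escaping along a given axis can be a non-constant harmonic function \cite{FFI}.

\subsubsection*{Variational criterion}
Let $\kappa(\theta)$ be the largest value of $\beta\cdot L$ produced in the long run by a perturbation of the path $t\mapsto mt$ with action at most one; see \eqref{kappa}. Theorem~\ref{thm:kappa} gives
\[
\{\theta\in\cE:\kappa(\theta)<1\}\ \subset\ \cE^*\ \subset\ \{\theta\in\cE:\kappa(\theta)\le1\}.
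\]

\subsubsection*{Green's function}
Suppose that $Z$ escapes at linear speed, and let $g$ be its Green's function. If $\kappa(\theta)<1$, then $g(x,y)/g(0,y)\to h_\theta(x)/h_\theta(0)$ as $y\to\infty$ in the direction $v(\theta)$, which may lie in the boundary. The same holds in every direction whose optimal large deviation paths begin with drift $m$. If all coordinates of $m$ are positive, we obtain the exact asymptotics of $g$ in the direction $m$. The constant is the $d$-dimensional form of the right-hand side of the functional equation of \cite{F}. See Theorem~\ref{thm:green}.

\subsubsection*{Coupling approach}
Given a minimal $h$, we proceed as follows.
\begin{enumerate}[label=(\roman*)]
\item We view the $h$-transform as a law for the input $X$. The laws attached to different starting points are equivalent.
\item The difference $Z^y-Z^x$ converges, and its limit vanishes in the coordinates that do not tend to infinity. In the other coordinates the Choquet--Deny argument applies asymptotically and produces $\theta$.
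\item This expresses $h$ through one measure on the inputs. That measure yields an invariant function of the killed process which is monotone along an open cone of directions.
\item Such a function is unique up to a factor.
\end{enumerate}
Several ingredients have precedents. Contraction of synchronous couplings is classical for Harrison--Reiman matrices; see \cite{KW,BB}. Uniqueness of monotone harmonic functions was proved for killed walks in \cite{I3}, by a different method based on ladder heights. We use coupling by change of measure as in \cite{ATW}. The measure in (iii) is analogous to the penalisation measure of \cite{NRY}. The translation of paths in Section~\ref{sec:green} is a Gaussian version of the ratio limit argument of Foley and McDonald, as developed in \cite{I3}.

\subsection{Perspectives}
The following questions are not settled here.
\begin{itemize}
\item When $\kappa(\theta)=1$, we have no simpler test for $\theta\in\cE^*$ than the finiteness of \eqref{htheta}.
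\item We do not describe the non-minimal points of the Martin boundary, nor the Martin kernel in directions outside the scope of Theorem~\ref{thm:green}.
\item Our method needs \eqref{H}, whereas \cite{FKP} covers all planar SRBMs with drift inside the wedge.
\end{itemize}

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:srbm} introduces the coupling and the $h$-transforms.
\item Section~\ref{sec:killed} constructs $U_\theta$ and $h_\theta$.
\item Section~\ref{sec:min} proves the classification.
\item Section~\ref{sec:var} proves the variational criterion.
\item Section~\ref{sec:green} deals with Green's function.
\item Appendix~\ref{app:harnack} proves a Harnack inequality, and Appendix~\ref{app:ex} gives examples.
\end{itemize}

\section{SRBM in the orthant}\label{sec:srbm}

\subsection{Definition}
We write $|a|=\sum_i|a_i|$, $\mathbf 1=(1,\dots,1)$ and $D(x,r)=\{z\in E:\max_i|z_i-x_i|<r\}$. For a set of indices $I$, we denote by $\R^I$ the space of vectors supported on $I$ and by $a_I$ the projection of $a$ on it, and we put $F_I=\bigcup_{i\in I}F_i$. For a path $w$, let $w^*(t)=\sup_{s\le t}|w(s)|$. Positive constants $c,C$ may change from line to line.

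By \eqref{H}, the system $a_j=1+\sum_{i\ne j}a_i|R_{ij}|$ has a positive solution. Multiplying the $i$th coordinates of $X,Z,L$ by $a_i$ affects none of our results. We may thus assume that
\[
\sum_{i\ne j}|R_{ij}|\le\varrho<1\quad\text{for all }j.
\]

Let $J$ be a set of indices, $x\in E$, and let the \emph{input} $\omega$ be a continuous path with $\omega(0)=0$. A \emph{$J$-solution} is a continuous pair $(\zeta,\lambda)$ with $\zeta=x+\omega+R\lambda$ and $\lambda_i=0$ for $i\notin J$, such that, for $j\in J$, we have $\zeta_j\ge0$ and $\lambda_j$ starts at $0$, is non-decreasing and increases only when $\zeta_j=0$. Equivalently,
\[
\lambda_j(t)=\sup_{s\le t}\Big(x_j+\omega_j(s)+\sum_{i\ne j}R_{ji}\lambda_i(s)\Big)^-,\qquad j\in J.
\]
As in \cite{HR}, the right-hand side is a contraction, here for the norm $\sum_j\lambda_j^*(t)$. So the $J$-solution exists, is unique and non-anticipating, and two $J$-solutions satisfy
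\begin{equation}\label{lip}
(\zeta-\zeta')^*(t)+(\lambda-\lambda')^*(t)\le C\big(|x-x'|+(\omega-\omega')^*(t)\big).
\end{equation}
When $J=\{1,\dots,d\}$ we simply say \emph{solution}. By uniqueness and scaling, the solution from $0$ with input $mt$ is linear. This shows that \eqref{lcp} has exactly one solution.

We take $X$ to be the canonical process on the space of inputs, with its uncompleted filtration $(\cF_t)$. All the solutions $(Z^x,L^x)$ are driven by this one input. We omit the superscript when $x=0$, and write $P_tf(x)=\EE f(Z^x(t))$.

If $\gamma(\theta)=0$, then $\dd\PP^\theta=e^{\theta\cdot X(t)}\dd\PP$ on $\cF_t$. Hence, for $\cF_t$-measurable $\Xi\ge0$,
\begin{equation}\label{twist}
\EE\big[e^{\theta\cdot Z^x(t)}\Xi\big]=e^{\theta\cdot x}\,\EE^\theta\big[e^{\beta\cdot L^x(t)}\Xi\big].
\end{equation}
We put $W(t)=X(t)-mt$. By \eqref{lip},
\begin{equation}\label{fluid}
|Z^x(t)-vt|+|L^x(t)-\ell t|\le C(|x|+W^*(t)).
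\end{equation}

\subsection{Synchronous coupling}
Given $J$, let $I$ be its complement, $\e=\mathbf 1_I$, and
\[
\cC=\{a\in\R^d:(1-\varrho)a_i\ge|a_J|\text{ for all }i\in I\}.
\]
This closed convex cone contains $\R_+^I$. Write $x\preceq y$ if $y-x\in\cC$. There is a constant $C_0$ such that
\begin{equation}\label{order}
-C_0|a|\,\e\preceq a\preceq C_0|a|\,\e\qquad(a\in\R^d).
\end{equation}

\begin{lem}[Dissipation]\label{lem:diss}
Let $(\zeta,\lambda)$ and $(\zeta',\lambda')$ be $J$-solutions and let $a(t)>0$ be continuous. Put $\Delta=a(\zeta'-\zeta)$ and $\dd l=a\,\dd(\lambda'-\lambda)$. Suppose that $\dd\Delta=\dd f+R\,\dd l$, with $f$ continuous and of locally finite variation. Then, as measures in time,
\begin{equation}\label{diss}
\dd|\Delta|+(1-\varrho)\sum_j|\dd l_j|\le\sum_j|\dd f_j|,
\end{equation}
and the same holds with $|\Delta_J|$ in place of $|\Delta|$. If $f=0$ and $\Delta(0)\in\cC$, then $\Delta$ stays in $\cC$.
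\end{lem}

\begin{proof}
Write $\dd\Delta_j=\dd l_j+\dd b_j$, where $\dd b_j=\dd f_j+\sum_{i\ne j}R_{ji}\dd l_i$. We have $\dd l_j\le0$ on $\{\Delta_j>0\}$ and $\dd l_j\ge0$ on $\{\Delta_j<0\}$. Since $\Delta_j$ is continuous and of locally finite variation, $|\dd\Delta_j|$ does not charge $\{\Delta_j=0\}$, so $|\dd l_j|=|\dd b_j|$ on that set. In all three cases,
\[
\dd|\Delta_j|\le-|\dd l_j|+|\dd b_j|.
\]
Summing over all $j$, or over $j\in J$, gives the two inequalities. If $f=0$ and $i\in I$, then $(1-\varrho)\dd\Delta_i\ge-(1-\varrho)\sum_j|\dd l_j|\ge\dd|\Delta_J|$. This proves the last claim.
\end{proof}

Taking $a=1$ and $f=0$, we see that for every input
\begin{equation}\label{sync}
|Z^y(t)-Z^x(t)|\le|y-x|,\qquad Z^y(t)-Z^x(t)\text{ converges as }t\to\infty .
\end{equation}

\subsection{Harmonic functions and $h$-transforms}

\begin{deff}[Harmonic function]\label{def:harm}
A locally bounded Borel function $h$ on a relatively open set $O\subset E$ is harmonic if $h(x)=\EE h(Z^x(\sigma))$ whenever $x\in O$ and $\sigma$ is a stopping time not exceeding the exit time of $Z^x$ from a relatively open neighbourhood of $x$ with compact closure in $O$.
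\end{deff}

Such exit times are finite almost surely. Unless stated otherwise, $O=E$. The next lemma is proved in Appendix~\ref{app:harnack}.

\begin{lem}[Harnack inequality]\label{lem:harnack}
There are $C,\alpha>0$ such that, if $x\in E$, $r\le1$ and $h\ge0$ is harmonic on $D(x,8r)$, then
\[
\sup_{D(x,r)}h\le C\inf_{D(x,r)}h,\qquad |h(y)-h(x)|\le C\Big(\frac{|y-x|}r\Big)^\alpha h(x)\quad\text{for }y\in D(x,r).
\]
\end{lem}

So a non-zero harmonic function $h\ge0$ is positive, $\log h$ is uniformly continuous, and
\begin{equation}\label{growth}
h(y)\le e^{C(1+|y-x|)}h(x).
\end{equation}
Dominated convergence gives $P_th=h$. Conversely, by the strong Markov property, a locally bounded Borel function $h\ge0$ with $P_th=h$ for all $t$ is harmonic.

The set $\mathcal H$ of positive harmonic functions with $h(0)=1$ is convex, metrizable and compact for locally uniform convergence. Its extreme points are its minimal elements. By Choquet's theorem \cite{Ph}, every $h\in\mathcal H$ can be written
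\begin{equation}\label{choquet}
h=\int h'\,\pi(\dd h'),
\end{equation}
where $\pi$ is a probability measure on the Borel set of minimal elements.

For a positive harmonic $h$, define a probability measure $\QQ_x^h$ on the inputs by
\[
h(x)\,\dd\QQ_x^h=h(Z^x(t))\,\dd\PP\quad\text{on }\cF_t .
\]
Under $\QQ^h_x$ and given $\cF_t$, the input $X(t+\cdot)-X(t)$ has law $\QQ^h_{Z^x(t)}$. Also, \eqref{choquet} implies $\QQ_0^h=\int\QQ_0^{h'}\pi(\dd h')$.

\begin{lem}[Zero--one law]\label{lem:01}
Let $h$ be minimal and let $\Phi$ be a measurable functional of paths in $E$, invariant under time shifts. Then $\Phi(Z^x)$ is $\QQ_x^h$-a.s.\ equal to a constant independent of $x$.
\end{lem}

\begin{proof}
We may assume $0\le\Phi\le1$. Let $\phi(x)=\QQ_x^h[\Phi(Z^x)]$. Under $\QQ_x^h$, the process $\phi(Z^x(t))$ is a martingale converging to $\Phi(Z^x)$. Thus $h\phi$ is harmonic and lies below $h$, so $\phi$ is constant.
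\end{proof}

\section{A killed process}\label{sec:killed}

Fix $\theta\in\cE_0$. From now on
\[
B=\{i:v_i>0\},\qquad I=B\cup\{i:\beta_i\ne0\},\qquad J=I^c,
\]
and $\e$, $\cC$, $\preceq$ refer to this choice. Note that $\ell_I=0$ and $v_J=0$. Let $\tau^x=\inf\{t\ge0:Z^x(t)\in F_I\}$ and
\[
P_t^\dagger U(x)=\EE^\theta[U(Z^x(t));\tau^x>t].
\]
Let $\widehat Z^x$ be the $J$-solution with input $X$. It coincides with $Z^x$ up to time $\tau^x$. Adding an $\R^I$-valued path to $x+X$ adds the same path to $\widehat Z^x$. By Lemma~\ref{lem:diss},
\begin{equation}\label{mono}
x\preceq y\quad\Longrightarrow\quad\widehat Z^x(t)\preceq\widehat Z^y(t)\text{ for all }t,\text{ and }\tau^x\le\tau^y .
\end{equation}
A Borel function $U:E\to[0,\infty)$ is called \emph{invariant} if $P^\dagger_tU=U$ for all $t$, \emph{supermedian} if $P^\dagger_tU\le U$ for all $t$, and \emph{monotone} if it is non-decreasing for $\preceq$.

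\subsection{Monotonicity and polynomial growth}

\begin{lem}[Doubling]\label{lem:doubling}
There are a constant $C$ and an integer $k\ge1$ such that every monotone supermedian $U$ satisfies
\[
U(z)\le C\big(1+|z-b|/r\big)^k\,U(b+r\e)\qquad(z\in E,\ b\in\R_+^I,\ r>0).
\]
Moreover $\PP^\theta(\tau^{\e}>t)\ge ct^{-k/2}$ for $t\ge1$.
\end{lem}

\begin{proof}
The event $\{|W(s)-2s\e/r|\le\epsilon r\text{ for all }s\le r^2\}$ has a probability $p_0>0$ independent of $r$. On this event, by \eqref{lip}, $\widehat Z^{b+r\e}(s)$ stays within $C\epsilon r$ of $b+r\e+vs+2s\e/r$. For a small fixed $\epsilon$, the path survives until time $r^2$ and ends in $b+2r\e+\cC$. Hence
\[
U(b+r\e)\ge p_0\,U(b+2r\e).
\]
Iterate this inequality and use $z\preceq b+C_0|z-b|\e$. For the second claim, apply the first to $U(x)=\PP^\theta(\tau^x>t)$, which satisfies $U(\sqrt t\,\e)\ge p_0$.
\end{proof}

\begin{lem}[Monotonicity]\label{lem:monotone}
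An invariant function of polynomial growth is monotone.
\end{lem}

\begin{proof}
Let $x\preceq y$ and $T>0$. By \eqref{lip} and Picard iteration, there is an adapted process $Y$ on $[0,T)$ which is the $J$-solution from $y$ with input $X(t)-\int_0^t\Delta(s)\dd s$, where
\[
\Delta(t)=\frac{Y(t)-\widehat Z^x(t)}{T-t}.
\]
The absolutely continuous terms cancel in $\dd\Delta$, so Lemma~\ref{lem:diss} applies with $a(t)=1/(T-t)$ and $f=0$. Thus $\Delta(t)\in\cC$ and $|\Delta(t)|\le|y-x|/T$. It follows that $Y$ extends to time $T$, that $Y(T)=\widehat Z^x(T)$, and that $Y$ avoids $F_I$ on $\{\tau^x>T\}$.

Let $\Xi=\exp\big(\int_0^T\Delta\cdot\Sigma^{-1}\dd W-\frac12\int_0^T\Delta\cdot\Sigma^{-1}\Delta\,\dd t\big)$. Under $\Xi\,\dd\PP^\theta$, the input of $Y$ has law $\PP^\theta$. Therefore
\[
U(y)\ge\EE^\theta[\Xi\,U(Z^x(T));\tau^x>T]\ge(1-\epsilon)\Big(U(x)-\EE^\theta[U(Z^x(T));\Xi<1-\epsilon]\Big).
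\]
The stochastic integral has bracket $O(1/T)$, so $\PP^\theta(\Xi<1-\epsilon)$ is exponentially small in $T$. The $L^2$ norm of $U(Z^x(T))$ grows polynomially by \eqref{fluid}. Let $T\to\infty$, then $\epsilon\to0$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{prop}[The function $U_\theta$]\label{prop:U}
There is a non-zero invariant function $U_\theta$ of polynomial growth, unique up to a factor. It is monotone, $U_\theta(\e)>0$, and every monotone invariant function is a multiple of it.
\end{prop}

\begin{proof}
By the two lemmas, an invariant function is monotone if and only if it has polynomial growth, and then it is zero as soon as it vanishes at $\e$. If $I=\emptyset$, monotone means constant and we are done. Assume $I\ne\emptyset$. In Steps 1 and 2 the process starts at $\e$, and $p(t)=\PP^\theta(\tau^\e>t)$.

\emph{Step 1: good times.} Let $A=2^{k+1}$. By Lemma~\ref{lem:doubling}, $A^np(4^n)\to\infty$. So there are infinitely many $n\ge1$ such that
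\begin{equation}\label{good}
p(4^j)\le A^{n-j}p(4^n)\qquad(0\le j\le n).
\end{equation}
Fix such an $n$, and put $t=4^n$ and $N=k+2$. The constants below do not depend on $n$. Let $O_0=W^*(1)$, and for $j\ge1$ let $O_j$ be the oscillation of $W$ on $[4^{j-1},4^j]$. For $1\le j\le n$, independence and \eqref{good} give
\[
\EE^\theta[O_j^N;\tau^\e>t]\le C2^{jN}p(4^{j-1})\le C2^{jN}A^{n-j}p(t).
\]
The final bound also holds for $j=0$, since $p(1)>0$. As $A^{1/N}<2$, we have $\sum_{j\le n}2^jA^{(n-j)/N}\le C2^n$. Minkowski's inequality and \eqref{fluid} now yield
\begin{equation}\label{moment}
\EE^\theta\big[|Z^\e(t)-vt|^N\bigm|\tau^\e>t\big]\le Ct^{N/2}.
\end{equation}

\emph{Step 2: comparison at a good time.} Put $a_t=vt+\sqrt t\,\e$. For a monotone invariant $U$, Lemma~\ref{lem:doubling} with $b=vt$ and $r=\sqrt t$, together with \eqref{moment}, gives
\begin{equation}\label{upper}
U(\e)=P^\dagger_tU(\e)\le Cp(t)U(a_t).
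\end{equation}
By \eqref{moment}, for a large constant $M$ the event $\Omega_1=\{\tau^\e>t,\ |Z^\e(t)-vt|\le M\sqrt t\}$ has probability at least $p(t)/2$. Add to the input the path that vanishes on $[0,t/4]$ and then grows linearly to $(1+C_0M)\sqrt t\,\e$ at time $t$. By \eqref{order}, this maps $\Omega_1$ into
\[
\Omega_2=\{\tau^\e>t,\ Z^\e(t)\succeq a_t\}.
\]
The Cameron--Martin density $\Xi$ of this translation is independent of $\cF_{t/4}$, and $\EE^\theta\Xi^2\le C$. Hence
\[
p(t)/2\le\EE^\theta[\Xi;\Omega_2]\le\big(Cp(t/4)\,\PP^\theta(\Omega_2)\big)^{1/2}.
\]
By \eqref{good}, $\PP^\theta(\Omega_2)\ge cp(t)$. With \eqref{upper}, any two monotone invariant functions therefore satisfy
\begin{equation}\label{overlap}
P^\dagger_t(U_1\wedge U_2)(\e)\ge c\,(U_1\wedge U_2)(\e)
\end{equation}
for arbitrarily large $t$.

\emph{Step 3: uniqueness.} Let $U_1,U_2$ be invariant and of polynomial growth, with $U_1(\e)=U_2(\e)$. The decreasing limit $U_0=\lim_tP^\dagger_t(U_1\wedge U_2)$ is invariant. The functions $U_1-U_0$ and $U_2-U_0$ are non-negative, invariant and of polynomial growth, hence monotone. Moreover
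\[
P_t^\dagger\big((U_1-U_0)\wedge(U_2-U_0)\big)=P_t^\dagger(U_1\wedge U_2)-U_0\longrightarrow0.
\]
By \eqref{overlap} their common value at $\e$ is zero. So both vanish, and $U_1=U_2$.

\emph{Step 4: existence.} Let $\sigma_n$ be the entrance time of $Z^x$ into $n\e+\cC$, and let $U_n(x)=\PP^\theta(\sigma_n<\tau^x)$. This function is non-zero, supermedian, and monotone by \eqref{mono}. Thus $U_n(z)/U_n(\e)\le C(1+|z|)^k$. It vanishes on $F_I$ and is harmonic, for the drift $m$, outside $F_I\cup(n\e+\cC)$. By Lemma~\ref{lem:harnack}, a subsequence of $U_n/U_n(\e)$ converges pointwise. Since $\sigma_n\to\infty$, dominated convergence in
\[
U_n(x)=\EE^\theta[U_n(Z^x(t\wedge\sigma_n));\tau^x>t\wedge\sigma_n]
\]
shows that the limit is invariant. It equals $1$ at $\e$.
\end{proof}

\subsection{The functions $h_\theta$}
Let $u_\theta(x)=e^{\theta\cdot x}U_\theta(x)$. The process $\beta\cdot L^x$ is constant while $Z^x$ avoids $F_I$. So \eqref{twist} and the Markov property give, for $s\le t$,
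\begin{equation}\label{lastexit}
P_su_\theta(x)=e^{\theta\cdot x}\,\EE^\theta\big[e^{\beta\cdot L^x(t)}U_\theta(Z^x(t));\ Z^x\text{ avoids }F_I\text{ during }[s,t]\big].
\end{equation}
In this formula $L^x(t)$ may be replaced by $L^x(s)$. In particular $P_tu_\theta$ increases with $t$, as claimed in \eqref{htheta}.

If $\theta$ is regular, that is if $I=B$, we choose $U_\theta(x)=\PP^\theta(\tau^x=\infty)$. This is a bounded invariant function, and it is non-zero by the law of large numbers. Letting $t\to\infty$ and then $s\to\infty$ in \eqref{lastexit} gives \eqref{regular}.

\begin{lem}[Harmonicity and drift]\label{lem:htheta}
If $\theta\in\cE^*$, then $h_\theta$ is a positive harmonic function, and $X(t)/t\to m$ in probability under $\QQ_0^{h_\theta}$.
\end{lem}

\begin{proof}
By the strong Markov property, every bounded stopping time $\sigma$ satisfies
\[
u_\theta(x)=\EE[u_\theta(Z^x(\sigma));\tau^x>\sigma]\le\EE u_\theta(Z^x(\sigma)).
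\]
Let $\sigma_n$ be the exit time from $D(0,n)$ and let $h^{(n)}(x)=\EE u_\theta(Z^x(\sigma_n))$. This function is harmonic on $D(0,n)$. The preceding inequality shows that $\EE u_\theta(Z^x(\sigma_n\wedge t))$ increases with $t$ and is at most $P_tu_\theta(x)$. Hence
\[
\EE u_\theta(Z^x(\sigma_n\wedge t))\le h^{(n)}(x)\le h_\theta(x),
\]
and $h^{(n)}\to h_\theta$ pointwise. Since $h_\theta(0)<\infty$, Lemma~\ref{lem:harnack} shows that $h_\theta$ is finite and harmonic. It is non-zero because $h_\theta\ge u_\theta$.

Next, $h_\theta\ge u_\theta$ and \eqref{lastexit} give, for $s\le t$,
\[
h_\theta(0)\,\QQ_0^{h_\theta}(|W(t)|\le\epsilon t)\ge P_su_\theta(0)-\EE^\theta\big[e^{\beta\cdot L(s)}U_\theta(Z(t));|W(t)|>\epsilon t\big].
\]
The last term tends to $0$ as $t\to\infty$, by H\"older's inequality and polynomial growth. Then let $s\to\infty$.
\end{proof}

\section{Minimal harmonic functions}\label{sec:min}

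\subsection{The exponent of a minimal function}

\begin{prop}[Exponent]\label{prop:exponent}
Let $h$ be minimal. There is $\theta\in\cE^*$ such that $h$ is a multiple of $h_\theta$ and $X(t)/t\to\mu+\Sigma\theta$ almost surely under every $\QQ_x^h$.
\end{prop}

We call $\theta$ the \emph{exponent} of $h$. It is determined by the last property.

\begin{proof}
Write $\QQ_x=\QQ_x^h$.

\emph{Step 1: equivalence.} The process $h(Z^y(t))/h(Z^x(t))$ is a $\QQ_x$-martingale. By \eqref{sync} and \eqref{growth}, it lies between $e^{-C(1+|y-x|)}$ and $e^{C(1+|y-x|)}$. It therefore has a limit $M^{x,y}$, and
\begin{equation}\label{RN}
h(y)\,\dd\QQ_y=M^{x,y}\,h(x)\,\dd\QQ_x\quad\text{on }\cF_\infty.
\end{equation}
So all the $\QQ_x$ are equivalent. In this proof, ``a.s.'' refers to any of them.

\emph{Step 2: the limit of the coupling.} By Lemma~\ref{lem:01}, $\liminf_tZ^x_i(t)$ is a.s.\ a constant $c_i\in[0,\infty]$ independent of $x$. Let $I^*=\{i:c_i=\infty\}$, and let $\Delta^{x,y}$ be the limit of $Z^y-Z^x$. For $j\notin I^*$, taking lower limits gives $c_j=c_j+\Delta_j^{x,y}$ a.s. Hence $\Delta^{x,y}\in\R^{I^*}$ a.s.

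\emph{Step 3: a character.} Let $\Omega(x,r)$ be the event that $Z_i^x(t)>r$ for all $t\ge0$ and all $i\in I^*$. Put $\epsilon_r(x)=1-\QQ_x(\Omega(x,r))$. The sequence $\epsilon_r(Z^x(n))$ is the conditional probability, given $\cF_n$, of an event which decreases to a null event as $n\to\infty$. Thus
\begin{equation}\label{epsr}
\epsilon_r(Z^x(n))\to0\quad\text{a.s.}
\end{equation}
Let $a\in\R^{I^*}$. On $\Omega(z,|a|)$ we have $Z^{z+a}=Z^z+a$. By Step 1, the Markov property and \eqref{epsr}, the limit
\[
\chi(a)=\lim_{t\to\infty}\frac{h(Z^x(t)+a)}{h(Z^x(t))}
\]
exists a.s. By Lemma~\ref{lem:01} it is a constant independent of $x$. Choose $z$ with $\epsilon_{|a|}(z)<1$. On $\Omega(z,|a|)$ we have, for $b\in\R^{I^*}$ and large $t$,
\[
\frac{h(Z^z(t)+a+b)}{h(Z^z(t))}=\frac{h(Z^{z+a}(t)+b)}{h(Z^{z+a}(t))}\,\frac{h(Z^z(t)+a)}{h(Z^z(t))}.
\]
So $\chi(a+b)=\chi(a)\chi(b)$. Since $\log h$ is uniformly continuous, $\chi$ is continuous and the convergence holds a.s.\ for all $a$ at once. Hence $\chi(a)=e^{\theta\cdot a}$, which determines $\theta_{I^*}$. The principal submatrices of $R$ are diagonally dominant, hence invertible. We can therefore choose the other coordinates of $\theta$ so that
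\[
\beta_j=R_j\cdot\theta=0\qquad(j\notin I^*).
\]
For $i\in I^*$, the process $L_i^x$ is a.s.\ eventually constant, so $\beta\cdot L^x(\infty)$ is well defined. Step 2 and uniform continuity now give
\begin{equation}\label{cocycle}
M^{x,y}=e^{\theta\cdot\Delta^{x,y}}=\exp\big(\theta\cdot(y-x)+\beta\cdot L^y(\infty)-\beta\cdot L^x(\infty)\big)\quad\text{a.s.}
\end{equation}

\emph{Step 4: $\theta\in\cE_0$.} If $|y-x|\le r$, then on $\Omega(x,r)$ neither $Z^x$ nor $Z^y$ meets $F_{I^*}$, so $M^{x,y}=e^{\theta\cdot(y-x)}$ there. Taking expectations,
\begin{equation}\label{local}
\big|h(y)/h(x)-e^{\theta\cdot(y-x)}\big|\le C_r\,\epsilon_r(x).
\end{equation}
Let $(z_n)$ be a sequence with $\epsilon_r(z_n)\to0$ for every $r$. Its coordinates in $I^*$ tend to infinity. For each fixed input and large $n$, we thus have $\theta\cdot(Z^{z_n}(1)-z_n)=\theta\cdot X(1)$. By \eqref{local},
\[
h(Z^{z_n}(1))/h(z_n)\longrightarrow e^{\theta\cdot X(1)}.
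\]
By \eqref{lip} and \eqref{growth}, $h(Z^z(1))/h(z)\le e^{C(1+X^*(1))}$ for all $z$. Dominated convergence gives $\EE e^{\theta\cdot X(1)}=1$, that is $\gamma(\theta)=0$. It also gives $\QQ_{z_n}[X(1)]\to m$, and the same bound shows that $\sup_z\QQ_z[X^*(1)^2]<\infty$.

By \eqref{epsr}, this applies a.s.\ to $z_n=Z^x(n)$. The strong law for martingale differences with bounded second moments yields $X(t)/t\to m$ a.s. By \eqref{fluid}, $Z^x(t)/t\to v$ and $L^x(t)/t\to\ell$. Hence $\ell_i=0$ for $i\in I^*$, while $v_j=\beta_j=0$ for $j\notin I^*$. This shows that $\theta\in\cE_0$ and $I\subset I^*$.

\emph{Step 5: identification.} By \eqref{RN} and \eqref{cocycle}, the measure
\[
\dd\mathbf N=h(x)\,e^{-\theta\cdot x-\beta\cdot L^x(\infty)}\,\dd\QQ_x
\]
does not depend on $x$. Define
\[
U(x)=\mathbf N(\tau^x=\infty)=e^{-\theta\cdot x}h(x)\,\QQ_x(\tau^x=\infty).
\]
The first expression and \eqref{mono} show that $U$ is monotone. The second, with the Markov property and \eqref{twist}, shows that $U$ is finite and invariant. It also shows that
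\[
\EE\big[e^{\theta\cdot Z^x(t)}U(Z^x(t))\big]=h(x)\,\QQ_x\big(Z^x\text{ avoids }F_I\text{ during }[t,\infty)\big).
\]
Since $I\subset I^*$, the right-hand side tends to $h(x)$. By Proposition~\ref{prop:U}, $U=cU_\theta$ with $c>0$. Thus $h=ch_\theta$ and $\theta\in\cE^*$.
\end{proof}

\subsection{Classification}

\begin{thm}[Minimal Martin boundary]\label{thm:main}
Assume \eqref{H}.
\begin{enumerate}[label={\rm(\roman*)}]
\item The map $\theta\mapsto h_\theta/h_\theta(0)$ is a bijection from $\cE^*$ onto the set of minimal harmonic functions equal to $1$ at the origin.
\item For $\theta\in\cE^*$, we have $t^{-1}(X(t),Z^x(t),L^x(t))\to(m,v,\ell)$ almost surely under $\QQ_x^{h_\theta}$.
\item Every non-negative harmonic function can be written
\[
h(x)=\int_{\cE^*}\frac{h_\theta(x)}{h_\theta(0)}\,\nu(\dd\theta)
\]
for a unique finite measure $\nu$ on the Borel set $\cE^*$.
\item Bounded harmonic functions are constant. If $\mu=0$, so are all non-negative harmonic functions.
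\end{enumerate}
\end{thm}

\begin{proof}
Let $\theta\in\cE^*$ and decompose $h_\theta/h_\theta(0)$ as in \eqref{choquet}. By Proposition~\ref{prop:exponent}, $\Sigma^{-1}(X(t)/t-\mu)$ converges $\QQ_0^{h_\theta}$-a.s., and the law of the limit is the law of the exponent under $\pi$. By Lemma~\ref{lem:htheta} this law is the Dirac mass at $\theta$. By Proposition~\ref{prop:exponent} again, $\pi$-almost every $h'$ equals $h_\theta/h_\theta(0)$. So $h_\theta$ is minimal, with exponent $\theta$. Together with Proposition~\ref{prop:exponent} and \eqref{fluid}, this proves (i) and (ii).

The exponent is an injective Borel function of the normalized minimal function. By the Lusin--Souslin theorem, its image $\cE^*$ and its inverse are Borel. Thus \eqref{choquet} gives the existence of $\nu$. If $h\ne0$, then $\nu/h(0)$ must be the law of $\lim_t\Sigma^{-1}(X(t)/t-\mu)$ under $\QQ_0^h$. This proves (iii).

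The point $\theta=0$ is regular, and $h_0=1$ by \eqref{regular}. So the constant $1$ is minimal, and bounded harmonic functions are constant. If $\mu=0$, the kernel vanishes only at $0$. This proves (iv).
\end{proof}

\section{A variational criterion}\label{sec:var}

\subsection{The number $\kappa(\theta)$}
For a path $w$ with $w(0)=0$, let $\cA_T(w)=\frac12\int_0^T\dot w\cdot\Sigma^{-1}\dot w\,\dd t$ be its \emph{action}, which is infinite unless $w$ is absolutely continuous. Let $(\zeta^w,\lambda^w)$ be the solution from $0$ with input $mt+w(t)$.

By Schilder's theorem \cite[Theorem 5.2.3]{DZ}, under $\PP^\theta$ the paths $W_n=W(n\,\cdot)/n$ satisfy a large deviation principle in $C[0,T]$, with speed $n$ and good rate function $\cA_T$. By Varadhan's lemma \cite[Section 4.3]{DZ}, if $\cK$ is closed and $\Phi$ is continuous and bounded above on $\cK$, then
\begin{equation}\label{varadhan}
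\limsup_n\tfrac1n\log\EE^\theta[e^{n\Phi(W_n)};W_n\in\cK]\le\sup_{\cK}(\Phi-\cA_T).
\end{equation}

Let $\theta\in\cE$. By \eqref{lip} there is $\delta_0\in(0,1]$ such that
\begin{equation}\label{delta0}
w^*(t)\le2\delta_0t\quad\Longrightarrow\quad\zeta_i^w(t)\ge v_it/2\ \text{ for }i\in B.
\end{equation}
Since $\beta_i\le0$ for $i\notin B$, the function $\beta\cdot\lambda^w$ is non-increasing while $\zeta^w$ avoids $F_B$. Also $w^*(t)\le C\sqrt{t\cA_t(w)}$. So there is $T_*$ such that $\zeta^w$ avoids $F_B$ during $[T_*,T]$ whenever $\cA_T(w)\le1$. We define
\begin{equation}\label{kappa}
\kappa_T=\max\{\beta\cdot\lambda^w(T):\cA_T(w)\le1\},\qquad\kappa(\theta)=\lim_{T\to\infty}\kappa_T .
\end{equation}
The limit exists because $\kappa_T$ is non-negative, and non-increasing for $T\ge T_*$. By scaling,
\begin{equation}\label{scaling}
\beta\cdot\lambda^w(T)\le a\,\kappa_{T/a}\qquad\text{if }a=\cA_T(w)\in(0,\infty).
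\end{equation}

\subsection{Two estimates}

\begin{lem}[Bound along a path]\label{lem:path}
Let $\gamma(\theta)=0$. There is a constant $C$ with the following property. Let $T\ge1$ and $\cA_T(w)<\infty$. Let $h\ge0$ satisfy $P_Th\le h$ and be harmonic on $D(\zeta^w(T),C\sqrt T)$. Then $f(x)=e^{-\theta\cdot x}h(x)$ satisfies
\[
f(\zeta^w(T))\le f(0)\exp\big(\cA_T(w)-\beta\cdot\lambda^w(T)+C\sqrt T\big).
\]
\end{lem}

\begin{proof}
By \eqref{twist}, $f(0)\ge\EE^\theta[e^{\beta\cdot L(T)}f(Z(T))]$. Restrict the expectation to $\{(W-w)^*(T)\le\sqrt T\}$. By the Cameron--Martin formula, symmetry and Jensen's inequality, this event has probability at least $e^{-\cA_T(w)}\PP^\theta(W^*(1)\le1)$. On it, $(Z(T),L(T))$ is within $O(\sqrt T)$ of $(\zeta^w(T),\lambda^w(T))$. Conclude with Lemma~\ref{lem:harnack}.
\end{proof}

Fix $\delta\in(0,\delta_0]$. For integers $0\le n\le t$, let
\[
\Gamma_{n,t}=\{W^*(n)\ge\delta n,\text{ and }W^*(s)<\delta s\text{ for all integers }s\in(n,t]\}.
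\]
For fixed $t$ these events form a partition. On $\Gamma_{n,t}$ we have $W^*(s)\le2\delta s$ for all real $s\in[n+1,t]$, so $Z$ avoids $F_B$ during $[n+1,t]$.

\begin{lem}[Cost of a late deviation]\label{lem:key}
If $\theta\in\cE$ and $\kappa(\theta)<1$, there are $q>1$, an integer $M\ge2$ and $c,C>0$ such that
\[
\EE^\theta\big[e^{q\beta\cdot L(Mn)};\Gamma_{n,Mn}\big]\le Ce^{-cn}\qquad(n\ge1).
\]
\end{lem}

\begin{proof}
Choose $q\in(1,2)$ with $q\kappa(\theta)<1$. On $\Gamma_{n,Mn}$, the path $W_n$ lies in the closed set
\[
\cK=\{w\in C[0,M]:w^*(1)\ge\delta,\ w^*(s)\le2\delta s\text{ for }2\le s\le M\}.
\]
On $\cK$ we have $\beta\cdot\lambda^w(M)\le\beta\cdot\lambda^w(2)\le C_1$ and $a:=\cA_M(w)\ge c_1$, where $c_1,C_1>0$ do not depend on $M$. If $a\ge2C_1+1$, then $q\beta\cdot\lambda^w(M)-a\le-1$. Otherwise, by \eqref{scaling} and for $M$ large,
\[
q\beta\cdot\lambda^w(M)-a\le a(q\kappa_{M/a}-1)\le-c_1(1-q\kappa(\theta))/2 .
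\]
Now apply \eqref{varadhan}.
\end{proof}

\subsection{The criterion}

\begin{thm}[Admissible exponents]\label{thm:kappa}
Assume \eqref{H}. If $\theta\in\cE^*$, then $\theta\in\cE$ and $\kappa(\theta)\le1$. If $\theta\in\cE$ and $\kappa(\theta)<1$, then $\theta\in\cE^*$.
\end{thm}

\begin{proof}
\emph{Necessity.} Let $\theta\in\cE^*$ and $f(x)=e^{-\theta\cdot x}h_\theta(x)$. For $z\in\cC\cap E$ we have $f(z)\ge cf(z+\e)\ge cU_\theta(\e)>0$. Apply Lemma~\ref{lem:path} to $rw(\cdot/r)$ on $[0,rT]$ and let $r\to\infty$. We obtain
\begin{equation}\label{N}
\zeta^w(T)\in\cC\quad\Longrightarrow\quad\beta\cdot\lambda^w(T)\le\cA_T(w).
\end{equation}
If $v_i=0$, take $w(t)=-\epsilon tR_i$. Then $\zeta^w(t)=vt\in\cC$ and $\beta\cdot\lambda^w(t)=\epsilon\beta_it$. So $\epsilon\beta_i\le C\epsilon^2$ for all $\epsilon>0$, and $\beta_i\le0$. Thus $\theta\in\cE$.

Let $w$ be a locally uniform subsequential limit of maximizers in \eqref{kappa} as $T\to\infty$. Then $\cA_\infty(w)\le1$, and $\beta\cdot\lambda^w(T)\ge\kappa(\theta)$ for all $T\ge T_*$. Since $\lambda^w_B$ is eventually constant and $\beta_i<0$ on $I\setminus B$, the path $\lambda_I^w$ is bounded. Given $\epsilon>0$, choose $T_0$ with $|\lambda^w_I(\infty)-\lambda^w_I(T_0)|\le\epsilon$. For large $T$ put
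\[
\phi(t)=\epsilon(t-T_0)^+\e/\sqrt T,\qquad w'=w+\phi .
\]
Let $\tilde\lambda$ be $\lambda^w$ with its coordinates in $I$ frozen after $T_0$. Then $(\zeta^w+\phi,\tilde\lambda)$ is the solution with input $mt+w'+R(\lambda^w-\tilde\lambda)$. By \eqref{lip}, it is within $C\epsilon$ of $(\zeta^{w'},\lambda^{w'})$. Finite total action implies $w^*(T)=o(\sqrt T)$. Hence
\[
\zeta^{w'}(T)=vT+\epsilon\sqrt T\,\e+o(\sqrt T),
\]
which belongs to $\cC$ for large $T$. Now \eqref{N} gives $\kappa(\theta)-C\epsilon\le\cA_T(w')\le(1+C\epsilon)^2$. So $\kappa(\theta)\le1$.

\emph{Sufficiency.} We first show that, for $\theta\in\cE$ and all $z$ and $t$,
\begin{equation}\label{soft}
\EE^\theta\big[e^{\beta\cdot L^z(t)}U_\theta(Z^z(t));\ Z^z\text{ avoids }F_B\text{ during }[0,t]\big]\le C(1+|z|)^k .
\end{equation}
On this event $\beta\cdot L^z(t)\le-c|L^z_I(t)|$. Suppose that $|L_I^z(t)|\le r$, where $r\ge1$. As $Z^z$ is the $J$-solution with input $X+RL^z_I$, it stays within $Cr$ of $\widehat Z^z$ on $[0,t]$. By \eqref{order}, there is a constant $C'$ such that
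\[
Z^z+\e\preceq\widehat Z^z+C'r\e=\widehat Z^{z+C'r\e}\quad\text{on }[0,t].
\]
So $\tau^{z+C'r\e}>t$ and $U_\theta(Z^z(t))\le U_\theta(Z^{z+C'r\e}(t))$. By invariance, the left-hand side of \eqref{soft} is at most $\sum_{r\ge1}e^{-c(r-1)}U_\theta(z+C'r\e)$. This proves \eqref{soft}.

Now let $\kappa(\theta)<1$. Fix $s$, and split the expectation in \eqref{lastexit}, with $x=0$ and $t\ge s$ an integer, according to the events $\Gamma_{n,t}$. For $1\le n\le t/M$, condition at time $Mn$. By \eqref{soft}, H\"older's inequality and Lemma~\ref{lem:key}, the $n$th term is at most
\[
C\,\EE^\theta\big[e^{\beta\cdot L(Mn)}(1+|Z(Mn)|)^k;\Gamma_{n,Mn}\big]\le Cn^ke^{-cn/q}.
\]
The term $n=0$ is bounded in the same way, by conditioning at time $1$. The terms $n>t/M$ add up to at most
\[
\EE^\theta\big[e^{\beta\cdot L(s)}U_\theta(Z(t));\ W^*(n)\ge\delta n\text{ for some }n>t/M\big].
\]
This tends to $0$ as $t\to\infty$, because the event has exponentially small probability. Hence $P_su_\theta(0)$ is bounded in $s$, that is, $\theta\in\cE^*$.
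\end{proof}

\section{Asymptotics of Green's function}\label{sec:green}

\subsection{Green's function and optimal paths}
In this section we assume $v(0)\ne0$. By \eqref{lcp}, this means that $R^{-1}\mu$ has a positive coordinate. By \eqref{fluid} with $\theta=0$, the potential $G\varphi(x)=\EE\int_0^\infty\varphi(Z^x(t))\dd t$ is then locally bounded whenever $\varphi$ is bounded with compact support.

It\^o's formula gives $G\mathcal L\varphi=-\varphi$ for test functions supported in the open orthant. By Weyl's lemma, the kernel $G$ has a density $g(x,y)$ there, which is smooth and solves $\mathcal L_y^*g=0$ for $y\ne x$. By the mean value property for $\mathcal L^*$, each interior point $y$ admits a bounded function $\varphi_y\ge0$, supported in $D(y,1/4)$, such that
\[
g(x,y)=G\varphi_y(x)\quad\text{for }x\notin D(y,1/4).
\]
We have $G\varphi_y>0$ by \eqref{lip} and the support theorem.

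Let $\|y\|^2=y\cdot\Sigma^{-1}y$ and $\vartheta(y)=\Sigma^{-1}(\|\mu\|\,y/\|y\|-\mu)$. This is the point of $\{\gamma=0\}$ that maximizes the scalar product with $y$. The Green's function $g_0$ of $X$ is given by a Bessel function, and as $y\to\infty$ it satisfies the classical estimates
\begin{equation}\label{g0}
g_0(y)\sim\frac{\|\mu\|^{(d-3)/2}\,e^{-\vartheta(y)\cdot y}}{(2\pi\|y\|)^{(d-1)/2}\sqrt{\det\Sigma}},\qquad\nabla\log g_0(y)=-\vartheta(y)+o(1).
\end{equation}
Following \cite{F}, let $H_i(x,\cdot)=\EE\int_0^\infty\mathbf 1_{\{Z^x(t)\in\,\cdot\}}\dd L_i^x(t)$ be the boundary Green's measures, and let $\psi_i^x(\theta)=\int e^{\theta\cdot z}H_i(x,\dd z)$.

For $\xi\in E$, let $V(\xi)$ be the infimum of $\cA_T(t\mapsto\omega(t)-\mu t)$ over all $T$ and all inputs $\omega$ on $[0,T]$ whose solution from $0$ ends at $\xi$. This is the usual variational problem for SRBM \cite{ADH}. Its minimizers are called \emph{optimal inputs}. We say that $\xi\ne0$ is \emph{governed by} $\theta$ if there is $t_0>0$ such that every optimal input for $\xi$ has $T\ge t_0$ and equals $mt$ on $[0,t_0]$.

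\begin{thm}[Martin kernel and Green's function]\label{thm:green}
Assume \eqref{H} and $v(0)\ne0$. Let $\theta\in\cE$ satisfy $\kappa(\theta)<1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The vector $v(\theta)$ is non-zero and is governed by $\theta$.
\item Let $\xi$ be governed by $\theta$. As $y\to\infty$ in the open orthant with $y/|y|\to\xi/|\xi|$,
\[
g(x,y)/g(0,y)\longrightarrow h_\theta(x)/h_\theta(0)\quad\text{locally uniformly in }x.
\]
\item Suppose that all coordinates of $m$ are positive, and normalize $h_\theta$ by \eqref{regular}. As $y\to\infty$ with $y/|y|\to m/|m|$,
\[
g(x,y)\sim h_\theta(x)\,g_0(y),\qquad\text{and}\qquad h_\theta(x)=e^{\theta\cdot x}+\sum_{i=1}^d\gamma_i(\theta)\psi_i^x(\theta).
\]
\end{enumerate}
\end{thm}

\subsection{Convergence of the Martin kernel}

\begin{proof}[Proof of Theorem~\ref{thm:green}(i)]
Since $\gamma(\theta)=0$ and $\beta\cdot\ell=0$, we have $\theta\cdot v=\theta\cdot m=\frac12\theta\cdot\Sigma\theta$. So $v\ne0$ when $\theta\ne0$, and $v(0)\ne0$ by assumption. For $\omega(t)=mt+w(t)$, expanding the square gives
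\[
\cA_T(t\mapsto\omega(t)-\mu t)=\cA_T(w)+\theta\cdot\zeta^w(T)-\beta\cdot\lambda^w(T).
\]
Suppose $\zeta^w(T)=v$, and keep $w$ constant after time $T$. Then $\lambda^w$ continues with velocity $\ell$, so $\beta\cdot\lambda^w$ stays constant. By \eqref{scaling}, $\beta\cdot\lambda^w(T)\le\kappa(\theta)\cA_T(w)$. The cost is thus at least $\theta\cdot v+(1-\kappa(\theta))\cA_T(w)$. The value $\theta\cdot v$ is attained only for $w=0$ and $T=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:green}(ii)]
By scaling assume $|\xi|=1$, and put $r=|y|$. Let $K_y=G\varphi_y/G\varphi_y(0)$. This function satisfies $P_tK_y\le K_y$ and is harmonic outside $\overline{D(y,1/4)}$. Let $\mathbf Q_y$ be the probability measure with density $\int_0^\infty\varphi_y(Z(t))\dd t/G\varphi_y(0)$ with respect to $\PP$. We show that under $\mathbf Q_y$ the input has slope close to $m$, first at scale $r$ and then at all intermediate scales.

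\emph{Step 1: scale $r$.} Fix $t_1\in(0,t_0]$ with $t_1|v|\le1/4$. Put $T=\lfloor t_1r\rfloor$ and $\Omega_\epsilon=\{W^*(T)<\epsilon T\}$. Let $\sigma$ be the entrance time of $Z$ into $\overline{D(y,1)}$. For small $\epsilon$, \eqref{fluid} shows that $|Z|\le r/2$ up to time $T\wedge\inf\{t:|W(t)|=\epsilon T\}$. So $\Omega_\epsilon\in\cF_\sigma$ for large $r$. The relative boundary of $D(y,1)$ is a connected union of at most $2d$ bounded convex sets. By Lemma~\ref{lem:harnack}, the values of $K_y$ on it are comparable. Hence
\[
\mathbf Q_y(\Omega_\epsilon^c)\le C\,\PP(\Omega_\epsilon^c\mid\sigma<\infty).
\]
From a point $z$, the process reaches $D(y,1)$ with probability at least $e^{-C(1+|z-y|)}$, by moving towards $y$ in unit steps. With Schilder's lower bound, this gives $\PP(\sigma<\infty)\ge e^{-rV(\xi)-o(r)}$. Since $v(0)\ne0$, we also have $\PP(T_1r<\sigma<\infty)\le Ce^{-(V(\xi)+1)r}$ for a large constant $T_1$.

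On $\Omega_\epsilon^c\cap\{\sigma\le T_1r\}$, for any fixed $\eta>0$ and large $r$, the input $X(r\,\cdot)/r$ lies in the closed set
\[
\cK_\eta=\Big\{\omega\in C[0,T_1]:\ \min_{t\le T_1}|\zeta(t)-\xi|\le\eta,\ \ \max_{t\le t_1}|\omega(t)-mt|\ge\epsilon t_1/2\Big\},
\]
where $\zeta$ is the solution from $0$. The rate function is good, so its infimum on $\cK_\eta$ tends to its minimum on $\cK_0$ as $\eta\to0$. This minimum exceeds $V(\xi)$, because $\xi$ is governed by $\theta$. Thus $\mathbf Q_y(\Omega_\epsilon)\to1$. From now on we let $\epsilon=\epsilon(y)$ tend to $0$ so slowly that this remains true.

\emph{Step 2: the weight of a continuation.} Let $S=\{j:\ell_j>0\}$ and $f(x)=e^{-\theta\cdot x}K_y(x)$. For $t\in[T/2,T]$ put
\[
\Psi_t(z)=\EE^\theta\big[e^{\beta\cdot L^z(t)}f(Z^z(t));\ Z^z\text{ avoids }F_B\text{ during }[0,t],\ |W(t)|\le2\epsilon T\big].
\]
We claim that there is a constant $C_2$ with the following property. Given $\delta,\eta,A>0$, there is $n_0$ such that, for large $y$,
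\begin{equation}\label{Psi}
\Psi_t(z)\le e^{C_2|z_S|+\eta n}\qquad\text{if }n_0\le n\le\epsilon T/\delta\text{ and }|z|\le An .
\end{equation}
Let $a=Nnv\in\R_+^B$, where $N$ is a large constant. If $Z^z$ avoids $F_B$, the solution from $z+a$ with input $X(s)-sa/t$ is $(Z^z(s)+(1-s/t)a,\,L^z(s))$. At time $t$ it coincides with $(Z^z(t),L^z(t))$. The inequality $P_tK_y\le K_y$ and the Cameron--Martin formula therefore give
\[
f(z+a)\ge e^{-C(\epsilon|a|+|a|^2/T)}\,\Psi_t(z).
\]
The exponent is $o(n)$ as $y\to\infty$, uniformly in $n\le\epsilon T/\delta$.

Let $z'=z-z_S$. All the points considered below are at distance $o(r)$ from the origin, where $K_y$ is harmonic. By Lemma~\ref{lem:harnack}, $f(z+a)\le e^{C_2(1+|z_S|)}f(z'+a)$. For $w(s)=sz'/(Nn)$ we have $\zeta^w(s)=vs+w(s)$ and $\lambda^w(s)=\ell s$. Lemma~\ref{lem:path} on $[0,Nn]$ gives
\[
f(z'+a)\le\exp\big(CA^2n/N+C\sqrt{Nn}\big).
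\]
Choosing $N$ and then $n_0$ large proves \eqref{Psi}.

\emph{Step 3: intermediate scales.} Fix a small $\delta$, take $M,q,c$ from Lemma~\ref{lem:key}, and let $\eta>0$. Define
\[
\varsigma=2Mn\wedge\inf\{t\ge Mn:|Z_S(t)|\le\eta n\}.
\]
We first check that
\begin{equation}\label{drain}
\PP^\theta(\varsigma=2Mn)\le e^{-c_0Mn}\quad\text{for large }n,
\end{equation}
with $c_0>0$ independent of $\delta$, $M$ and $\eta$. This is trivial if $S=\emptyset$. Otherwise, suppose that $|\zeta^w_S|\ge\eta$ on $[M,2M]$. Apply \eqref{diss} to $(vt,\ell t)$ and $(\zeta^w,\lambda^w)$. Since $|\dd l_j|=\ell_j\dd t$ where $\zeta_j^w>0$, we get
\[
(1-\varrho)M\min_{j\in S}\ell_j\le\int_0^{2M}|\dot w|\,\dd t\le C\sqrt{M\cA_{2M}(w)}.
\]
So $\cA_{2M}(w)\ge2c_0M$, and Schilder's theorem gives \eqref{drain}.

The event $\Omega_\epsilon\cap\Gamma_{n,T}$ is empty unless $n\le\epsilon T/\delta$, and then $2Mn\le T/2$ for large $y$. On this event $Z$ does not reach $D(y,1)$ before time $T$. Therefore
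\[
\mathbf Q_y(\Omega_\epsilon\cap\Gamma_{n,T})=\EE^\theta\big[e^{\beta\cdot L(T)}f(Z(T));\Omega_\epsilon\cap\Gamma_{n,T}\big].
\]
On the same event, for $n\ge1$, the path avoids $F_B$ during $[Mn,T]$, so that $\beta\cdot L(\varsigma)\le\beta\cdot L(Mn)$. Also $W^*(\varsigma)\le4\delta Mn$, which by \eqref{fluid} implies
\[
|Z(\varsigma)|\le CMn,\qquad|Z_S(\varsigma)|+|\beta\cdot L(Mn)|\le C\delta Mn .
\]
Apply the strong Markov property at $\varsigma$, then \eqref{Psi}. Treat $\{\varsigma<2Mn\}$ by Lemma~\ref{lem:key} and $\{\varsigma=2Mn\}$ by \eqref{drain}. For large $n$ and $y$ this gives
\[
\mathbf Q_y(\Omega_\epsilon\cap\Gamma_{n,T})\le e^{\eta n}\big(Ce^{C_2\eta n-cn/q}+e^{(C_3\delta-c_0)Mn}\big),
\]
where $C_3$ does not depend on $\delta$, $M$ or $\eta$. If $\delta<c_0/(2C_3)$ and $\eta$ is small, the right-hand side is at most $Ce^{-c'n}$ with $c'>0$. Summing over $n\ge s$, we obtain for all large integers $s$
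\[
\limsup_y\mathbf Q_y(W^*(s)\ge\delta s)\le Ce^{-c's}.
\]

\emph{Step 4: conclusion.} By Lemma~\ref{lem:harnack}, every sequence of functions $K_y$ has a subsequence converging locally uniformly to some $h\in\mathcal H$. For $\Omega\in\cF_s$ we have $\EE[K_y(Z(s));\Omega]\le\mathbf Q_y(\Omega)$. By Fatou's lemma, $\QQ_0^h(W^*(s)\ge\delta s)\le Ce^{-c's}$. Since $\delta$ is arbitrarily small, $X(s)/s\to m$ in probability under $\QQ_0^h$. By Theorem~\ref{thm:main}(ii) and (iii), $h=h_\theta/h_\theta(0)$.
\end{proof}

\subsection{Exact asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:green}(iii)]
Here $B=\{1,\dots,d\}$. Let $\Lambda$ be the largest integer $n$ with $W^*(n)\ge\delta n$. It has an exponential moment under $\PP^\theta$, and $L$ is constant after time $\Lambda+1$. Lemma~\ref{lem:key} thus gives $\EE^\theta e^{q\beta\cdot L(\infty)}<\infty$.

Comparing $X$ with its coordinatewise positive part in \eqref{lip} gives $|L^z(\infty)|\le C\sup_t|X(t)^-|$ for all $z$. This bound is $\PP^\theta$-integrable. By Jensen's inequality,
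\[
\EE^\theta[e^{\beta\cdot L(\infty)}\mid\cF_t]\ge c\,e^{\beta\cdot L(t)}.
\]
Doob's inequality and $|L^x-L|\le C|x|$ show that $\sup_te^{\beta\cdot L^x(t)}\in L^q(\PP^\theta)$. By \eqref{delta0} and \eqref{sync}, $Z^x$ avoids the boundary after time $\Lambda+1+C|x|$. Before that time, $|Z^x|+|L^x|\le C(1+|x|+\Lambda)$. By \eqref{twist} and H\"older's inequality, for small $\eta>0$,
\begin{equation}\label{psifinite}
\psi_i^x(\theta+\eta\mathbf 1)=e^{\theta\cdot x}\,\EE^\theta\int_0^\infty e^{\beta\cdot L^x(t)+\eta|Z^x(t)|}\,\dd L_i^x(t)<\infty .
\end{equation}
It\^o's formula gives
\[
\EE e^{\theta\cdot Z^x(t)}=e^{\theta\cdot x}+\sum_i\gamma_i(\theta)\,\EE\int_0^te^{\theta\cdot Z^x(s)}\dd L^x_i(s).
\]
By \eqref{twist} and dominated convergence, the left-hand side tends to \eqref{regular}. This proves the formula for $h_\theta$.

Next let $\varphi$ be a test function in the open orthant, and let $\Phi(z)=\int g_0(y-z)\varphi(y)\dd y$. Then $\mathcal L\Phi=-\varphi$. By \eqref{g0}, $\Phi$ vanishes at infinity and $|\nabla\Phi(z)|\le C(1\wedge e^{\theta\cdot z})$. Apply It\^o's formula to $\Phi$ and let $t\to\infty$. Since $\varphi$ is arbitrary, we obtain
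\[
g(x,y)=g_0(y-x)-\sum_i\int R_i\cdot\nabla g_0(y-z)\,H_i(x,\dd z).
\]
In the direction $m$ we have $\vartheta(y)\to\theta$, and the distance from $y$ to the boundary tends to infinity. By \eqref{g0}, for fixed $z$,
\[
g_0(y-z)/g_0(y)\to e^{\theta\cdot z},\qquad-\nabla g_0(y-z)/g_0(y)\to\theta e^{\theta\cdot z}.
\]
Finally $\vartheta(y-z)\cdot(y-z)\ge\vartheta(y)\cdot(y-z)$. So, for $z\in\partial E$ and large $y$,
\[
|\nabla g_0(y-z)|/g_0(y)\le C(1+|z|)^de^{\vartheta(y)\cdot z}\le Ce^{(\theta+\eta\mathbf 1)\cdot z}.
\]
By \eqref{psifinite} and dominated convergence, $g(x,y)/g_0(y)\to h_\theta(x)$.
\end{proof}

\appendix

\section{Harnack inequality up to the corners}\label{app:harnack}

\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
For $y\in\overline{D(x,2r)}$ and $0<s\le r$, let $A(y,s)=\overline{D(y+s\mathbf 1,s/2)}$. Suppose that $X(t)$ stays within $\epsilon s$ of $t\mathbf 1/s$ during $[0,s^2]$, where $\epsilon$ is a small constant. By \eqref{lip}, $Z^y$ then stays in $D(y,2s)$ and ends in $A(y,s)$. By scaling and the Cameron--Martin formula, this event has probability at least some $p\in(0,1)$, independent of $y$ and of $s\le1$. Stopping at time $s^2$, or on leaving $D(y,2s)$, gives
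\begin{equation}\label{twoside}
p\inf_{A(y,s)}h\le h(y)\le\sup_{A(y,s)}h+(1-p)\sup_{\overline{D(y,2s)}}h .
\end{equation}
In the open orthant $h$ is a classical solution of $\mathcal Lh=0$. Put $\bar h=h(x+r\mathbf 1)$. Apply the interior Harnack inequality along the segment from $y+s\mathbf 1$ to $y+r\mathbf 1$, with cubes of geometrically increasing size, and then along the segment to $x+r\mathbf 1$. For some constant $N$ we get
\[
\sup_{A(y,s)}h\le C(r/s)^N\bar h,\qquad\bar h\le C\inf_{A(y,r)}h .
\]
By \eqref{twoside}, $\bar h\le Ch(y)$. Also, $\Theta(\rho)=\sup_{\overline{D(x,\rho)}}h$ satisfies
\[
\Theta(\rho)\le C(r/s)^N\bar h+(1-p)\,\Theta(\rho+2s)\qquad(\rho\le2r).
\]
Choose $b<1$ with $(1-p)b^{-N}<1$, and iterate from $\rho=r$ with $2s_n=(1-b)b^nr$, $n\ge0$. Since $\Theta(2r)<\infty$, we obtain $\Theta(r)\le C\bar h$. This proves the first inequality.

Applied to $h-\inf h$ and $\sup h-h$ on $D(x,\rho)$, that inequality shows that the oscillation of $h$ decreases by a fixed factor when $\rho$ is divided by $8$. This gives the second inequality.
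\end{proof}

\section{Examples}\label{app:ex}

\subsection{Independent coordinates}
The following product case shows all three behaviours of a coordinate: ballistic, diffusive and stable. Let $R=\Sigma=\mathrm{Id}$ and $\mu_i\ne0$ for all $i$. Then $\beta=\theta=m-\mu$, $v=m^+$ and $\ell=m^-$, and $\gamma(\theta)=0$ means $\|m\|=\|\mu\|$. For $\theta\in\cE$,
\[
U_\theta(x)=\prod_{m_i>0}(1-e^{-2m_ix_i})\prod_{m_i=0}x_i,\qquad\kappa(\theta)=0\vee\max_{m_i>0}\frac{m_i-\mu_i}{2m_i}.
\]
If $m_i>0$, then $L_i(\infty)$ is exponential with parameter $2m_i$ under $\PP^\theta$. So $h_\theta(0)=\infty$ when $\kappa(\theta)=1$. Thus $\cE^*$ is given by $\|m\|=\|\mu\|$ together with
\[
m_i\ge0\ \text{ if }\mu_i>0,\qquad m_i\in\{\mu_i\}\cup(|\mu_i|,\infty)\ \text{ if }\mu_i<0 .
\]
In particular $\cE^*$ need not be closed or connected as a subset of $\R^d$.

\subsection{A finite-dimensional bound}
Let $\theta\in\cE$ and let $w$ have finite action. By \eqref{lip}, applied on subintervals, $\zeta^w$ and $\lambda^w$ are absolutely continuous. At almost every time, if $K$ is the set of vanishing coordinates of $\zeta^w$, then $\dot\lambda^w\in\R_+^K$ and $\dot w_K=-(m+R\dot\lambda^w)_K$. Hence $\kappa(\theta)\le c$ as soon as $c\ge0$ and
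\begin{equation}\label{finite}
2\beta\cdot l\le c\,(m+Rl)_K\cdot\Sigma_{KK}^{-1}(m+Rl)_K\qquad\text{for all }K\ne\emptyset\text{ and }l\in\R_+^K.
\end{equation}

For instance, suppose that $R_{ij}=\Sigma_{ij}/\Sigma_{jj}$ satisfies \eqref{H} and that all $\mu_i$ are positive. For $\xi\in E\setminus\{0\}$, the point $\theta=\vartheta(\xi)$ has $v=m=\|\mu\|\xi/\|\xi\|$ and $\beta_i=(m_i-\mu_i)/\Sigma_{ii}$. So it belongs to $\cE$. The quadratic expression in \eqref{finite} is at least $2\sum_im_il_i/\Sigma_{ii}$. Therefore
\[
\kappa(\theta)\le0\vee\max_{m_i>0}(1-\mu_i/m_i)<1 .
\]
By Theorem~\ref{thm:green}, the Martin kernel converges in every direction of $E$. The limits are minimal and pairwise distinct. In this case the whole Martin boundary is the closed simplex of directions.

\begin{thebibliography}{99}

\bibitem{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130 (2006).

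\bibitem{ADH} F. Avram, J. G. Dai and J. J. Hasenbein. Explicit solutions for variational problems in the quadrant. \emph{Queueing Syst.} 37 (2001).

\bibitem{BB} S. Banerjee and A. Budhiraja. Long time behavior of finite and infinite dimensional reflected Brownian motions. arXiv:2208.02855.

\bibitem{CD} G. Choquet and J. Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960).

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

\bibitem{DRTW} J. Duraj, K. Raschel, P. Tarrago and V. Wachtel. Martin boundary of random walks in convex cones. \emph{Ann. H. Lebesgue} 5 (2022).

\bibitem{EF} P. Ernst and S. Franceschi. Asymptotic behavior of the occupancy density for obliquely reflected Brownian motion in a half-plane and Martin boundary. arXiv:2004.06968.

\bibitem{FFI} V. Fomichov, S. Franceschi and J. Ivanovs. Probability of total domination for transient reflecting processes in a quadrant. \emph{Adv. Appl. Probab.} 54 (2022).

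\bibitem{F} S. Franceschi. Green's functions with oblique Neumann boundary conditions in the quadrant. arXiv:1905.04049.

\bibitem{Fs} S. Franceschi. How to study reflected Brownian motion in a quadrant via kernel functional equations? A short survey. arXiv:2606.06187.

\bibitem{FKP} S. Franceschi, I. Kourkova and M. Petit. Asymptotics for the Green's functions of a transient reflected Brownian motion in a wedge. arXiv:2310.02673.

\bibitem{HR} J. M. Harrison and M. I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.} 9 (1981).

\bibitem{I1} I. Ignatiouk-Robert. Martin boundary of a reflected random walk on a half-space. arXiv:math/0610242.

\bibitem{I2} I. Ignatiouk-Robert. Martin boundary of a killed random walk on $\mathbb Z_+^d$. arXiv:0909.3921.

\bibitem{I3} I. Ignatiouk-Robert. Martin boundary of a killed non-centered random walk in a general cone. arXiv:2006.15870.

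\bibitem{IKR} I. Ignatiouk-Robert, I. Kourkova and K. Raschel. Reflected random walks and unstable Martin boundary. arXiv:2009.11596.

\bibitem{KW} O. Kella and W. Whitt. Stability and structural properties of stochastic storage networks. \emph{J. Appl. Probab.} 33 (1996).

\bibitem{KM} I. Kurkova and V. Malyshev. Martin boundary and elliptic curves. \emph{Markov Process. Related Fields} 4 (1998).

\bibitem{NRY} J. Najnudel, B. Roynette and M. Yor. \emph{A Global View of Brownian Penalisations}. MSJ Memoirs 19, 2009.

\bibitem{NS} P. Ney and F. Spitzer. The Martin boundary for random walk. \emph{Trans. Amer. Math. Soc.} 121 (1966).

\bibitem{P} M. Petit. Martin boundary of a degenerate reflected Brownian motion in a wedge. arXiv:2411.02156.

\bibitem{Ph} R. R. Phelps. \emph{Lectures on Choquet's Theorem}, 2nd edition. Springer, 2001.

\end{thebibliography}

\end{document}
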